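\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dd}{\mathrm d}
\newcommand{\ho}{\mathbin{\widehat\otimes}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bh}{\mathbf h}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Bounded $q$-de Rham complexes of higher level}
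\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li constructed two complexes for complete crystals on the $q$-crystalline
site of level $m$ in dimension $d$. One is bounded but computes $p^{md}$
copies of the cohomology, and the other computes one copy but need not be
bounded. We construct two bounded complexes with finite free terms that
compute exactly one copy. The first is an explicit Koszul complex with the
same terms as the de Rham complex. The second is a quotient of the
\v Cech--Alexander algebra as a differential graded algebra. For $m,d\ge1$
its length is $\max(d,2)$, and this is optimal.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This article is concerned with the Poincar\'e lemma of higher level. We show
that a single complex can be bounded, finite free and multiplicative while
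computing exactly one copy of the cohomology.

Let $p$ be a prime and $m$ a non-negative integer. Crystalline cohomology of
level $m$ is built on Berthelot's partial divided powers \cite{Ber96}. Le Stum
and Quir\'os \cite{LQ01} computed it by the jet complex of order $p^m$. This is
a DGA (differential graded algebra), but it is unbounded in general, and
Miyatani pointed out a gap in their proof that its terms are locally free
\cite[0.2]{Miy15}. Miyatani therefore introduced the higher de Rham complex,
which is bounded and finite free. The price is that in dimension $d$ it
computes $p^{md}$ copies of the cohomology.

Li \cite{Li23} defined a level-$m$ version of the $q$-crystalline site of Bhatt
and Scholze \cite{BS22}, and constructed $q$-analogs of both complexes in
\cite{Li26}. Let $(R,I_R)\to(A,I_A)$ be a morphism of $q^{p^m}$-PD pairs with
rank one \'etale coordinates $x_1,\dots,x_d$, such that $I_A$ is the closure of
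$I_RA$. For a complete crystal $E$ on
$(\ol A/R)_{m\text{-}q^{p^m}\text{-crys}}$, write $R\Gamma(E)$ for its
cohomology. The main results \cite[Corollaries 3.16 and 4.12]{Li26} state that
the higher $q$-de Rham complex computes $R\Gamma(E)^{\oplus p^{md}}$ and that
the $q$-jet complex computes $R\Gamma(E)$. So one still has to choose between
boundedness and the correct multiplicity.

Our purpose is to remove this choice, under the same hypotheses and for all
$p$, $m$ and $d$. We prove two results. First, $R\Gamma(E)$ is computed by the
Koszul complex on $E_A$ of the operators
\[
\nabla_i=\partial_i^{\ang{p^m}}-\sum_{k=1}^{p^m-1}(-x_i)^k\partial_i^{\ang k}
\qquad(1\le i\le d).
\]
This complex has the same terms as the higher $q$-de Rham complex, and its
differentials have the same order. It carries no product. Second, for
$m,d\ge1$ we construct a quotient DGA $\Omega$ of the normalized
\v Cech--Alexander algebra, with $\Omega^0=A$ and with finite free terms, such
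that for all $E$
\[
R\Gamma(E)\simeq
\bigl[E_A\to E_A\otimes_A\Omega^1\to\dots\to
E_A\otimes_A\Omega^{\max(d,2)}\bigr].
\]
No shorter quotient has these properties. As far as we know, both results are
new even for $q=1$. Like those of \cite{Li26}, our complexes depend on the
coordinates. The DGA $\Omega$ also depends on further choices, and we give no
bound for the ranks of its terms.

The article is arranged as follows. In Section \ref{s1}, we recall what we
need from \cite{Li26} and reduce the computation of cohomology to a formal
Poincar\'e lemma.

In Section \ref{s2}, we prove the first result (Corollary \ref{mainA}). The
correction term in $\nabla_i$ comes from the truncated Taylor projector,
familiar from Cartier descent \cite[\S5]{Kat70}; compare the Frobenius descent
of \cite{Ber00}. Its use is similar to Mather's trick in the theory of Wall's
finiteness obstruction (see \cite{FR}). That theory also suggested the
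strategy for the second result, which is to truncate and then choose the top
term.

The difficulty in this strategy is that the cocycles in the top degree do not
form an $A$-module, whereas the top term of a DGA must be an $A$-bimodule. In
Section \ref{s3}, we reduce the problem to characteristic $p$ and describe
bimodule quotients that lift. In Section \ref{s4}, we find such a quotient
that detects all cocycles except for a module of finite rank. In Section
\ref{s5}, we perturb it so that this module can be detected too. This gives
the second result (Corollary \ref{mainB}), and we then prove that the length
is optimal (Proposition \ref{sharp}).

Throughout, $\N$ contains $0$, $N=p^m$, $\Lambda=\Z_p[[q-1]]$ and
$\fm=(p,q-1)$. Tensor products $\ho$ are $\fm$-adically completed. We write
$\one_i$ for the $i$-th basis vector of $\N^d$. Results of \cite{Li26} are
numbered as in the arXiv version.

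\section{Stratifications of higher level}\label{s1}

In this section, we fix the notation and give a criterion for a complex to
compute $R\Gamma(E)$. Let $R\to A$ be as in the Introduction.

Let $P(r)$ be the ring denoted by $P^{(m)}_{A/R,q}(r)$ in \cite{Li26}, and put
$P=P(1)$. We regard $P(r)$ as an $A$-module through the first factor. Let
$\theta:A\to P$ be the second structure map, and write $\otimes'$ when it is
used. Put $\xi_i=\theta(x_i)-x_i$. We use the following facts
\cite[Theorems 2.12, 3.2 and Propositions 2.15, 3.1]{Li26}. We have
$P(r)=P\ho'_A\cdots\ho'_AP$, and $P$ is the completion of a free $A$-module
with basis $\xi^{\{k\}}$, $k\in\N^d$, where
\begin{equation}\label{basis}
\prod_i\bigl(\lfloor k_i/N\rfloor\bigr)_{q^N}!\cdot\xi^{\{k\}}
=\prod_i\prod_{0\le j<k_i}(\theta(x_i)-q^jx_i).
\end{equation}
The comultiplication $\delta:P\to P(2)$ is given by
\begin{equation}\label{comult}
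\delta(\xi^{\{k\}})=\sum_{j\le k}
\genfrac{\langle}{\rangle}{0pt}{}{k}{j}_{(m),q}
\xi^{\{j\}}\otimes'\xi^{\{k-j\}},
\end{equation}
with coefficients in $\Lambda$. These formulas define a cosimplicial ring
$P_0(\bullet)$ for $A_0=\Lambda[x_1,\dots,x_d]^\wedge$, and
$P(r)=A\ho_{A_0}P_0(r)$. We call $A=A_0$ the \emph{universal case}.

We write elements of $P(r)$ as functions $\phi(u_0,\dots,u_r)$, where $u_l$ is
the $l$-th copy of the tuple $x$. The differential $\dd$ is the alternating
sum of the maps that omit one variable. The ring $P$ acts on $P(r)$ through
$f\mapsto f(u_0,u_r)$, and \emph{$P$-linear} always refers to this action. For
$\bk=(k^1,\dots,k^r)\in(\N^d)^r$, put
$\xi^{\{\bk\}}=\xi^{\{k^1\}}\otimes'\cdots\otimes'\xi^{\{k^r\}}$. Put
$\Sigma\bk=\sum_lk^l\in\N^d$, and let $|\bk|$ be the sum of all entries.

Let $\cN$ be the normalization of $P(\bullet)$. It is a DGA under $\otimes'$,
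and $\cN^r$ has topological basis the $\xi^{\{\bk\}}$ with all $k^l\neq0$.

\begin{defi}
A \emph{finite quotient} of $\cN$ is a quotient $\Omega$ by a DG-ideal such
that $\Omega^0=A$, each $\Omega^i$ is a finite free left $A$-module, and
$\Omega^i=0$ for $i\gg0$. Its \emph{length} is the largest $i$ with
$\Omega^i\ne0$.
\end{defi}

A \emph{stratified module} is a complete $A$-module $M$ with a
$\theta$-semilinear, counital and coassociative map
\[
M\to M\ho_AP,\qquad s\mapsto\sum_k\partial^{\ang k}(s)\otimes\xi^{\{k\}}.
\]
We do not assume flatness. We put
$\partial_i^{\ang k}=\partial^{\ang{k\one_i}}$ for $k\in\N$. Such an $M$ gives
a cosimplicial module $M\ho P(\bullet)$ with normalization $M\ho\cN$. The
functor $E\mapsto E_A$ identifies complete crystals with completely flat
stratified modules \cite[Proposition 2.30]{Li26}. We regard $P$ as a
stratified module by means of $\theta$ and $\delta$.

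\begin{lem}\label{cech}
For a complete crystal $E$, we have $R\Gamma(E)\simeq E_A\ho\cN$.
\end{lem}
\begin{proof}
For an object $D$ of the site, the coproduct $D'$ of $D$ and $A$ exists and is
completely faithfully flat over $D$ \cite[Propositions 2.22, 2.23]{Li26}. Let
$L^{(m)}$ be the linearization functor. By \cite[Lemma 2.25]{Li26}, the value
of $E^r=E\ho L^{(m)}(P(r))$ at $D$ is
\[
E_D\ho_DD'\ho'_AP(r)=E_D\ho_D(D')^{\ho_D(r+1)}.
\]
So $E\to E^\bullet$ is a resolution by faithfully flat descent. Finally,
$R\Gamma(E^r)=E_A\ho P(r)$ by \cite[Lemmas 2.26, 2.28]{Li26}.
\end{proof}

Let $T$ be one of the following functors from stratified modules to complexes:
$-\ho\cN$; $-\otimes\Omega$ for a finite quotient $\Omega$; or the Koszul
complex of finitely many commuting operators, each an $A$-linear combination
of the $\partial^{\ang k}$ with $k\ne0$. Then $T(P)$ is a complex of left
$A$-modules. We say that $T$ \emph{satisfies the formal Poincar\'e lemma} if
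$A\to T(P)$ is an $A$-linear homotopy equivalence. This holds for $-\ho\cN$,
by the extra codegeneracy.

\begin{lem}\label{compare}
\begin{enumerate}
\item If $T$ satisfies the formal Poincar\'e lemma, then
$T(M)\simeq M\ho\cN$ naturally in $M$. If moreover $T=-\otimes\Omega$, the
projection $M\ho\cN\to M\otimes\Omega$ is a quasi-isomorphism.
\item If $T$ is bounded and $A/\fm\to T(P)/\fm$ is a quasi-isomorphism, then
$T$ satisfies the formal Poincar\'e lemma.
\end{enumerate}
\end{lem}
\begin{proof}
Put $J^r=M\ho P(r)\ho'P$, stratified through the last factor. The alternating
sum of all cofaces but the last makes $M\to J^\bullet$ a complex of stratified
modules. The last codegeneracy contracts it $A$-linearly. Each term of $T$ is
an additive functor of the underlying $A$-module, so
$T(M)\to\operatorname{Tot}T(J^\bullet)$ is a quasi-isomorphism. On the other
hand, $T(J^r)=M\ho P(r)\ho'T(P)$ is a resolution of $M\ho P(r)$. Hence
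$M\ho P(\bullet)\to\operatorname{Tot}T(J^\bullet)$ is a quasi-isomorphism too.
Both maps are compatible with $\cN\to\Omega$, which proves 1.

In 2, the cone of $A\to T(P)$ consists of completions of free modules. Modulo
$\fm$ it is bounded, free and acyclic, hence contractible. If $h$ lifts a
contraction, then $\dd h+h\dd$ is an automorphism. So the cone is
contractible.
\end{proof}

Let $\Gamma\subset P_0/\fm$ be the $\F_p$-span of the $\xi^{\{k\}}$. It is a
graded Hopf algebra, and is the tensor product of $d$ copies of the algebra
for $d=1$. We write its comultiplication as $f\mapsto f(\xi+\eta)$.

\begin{lem}\label{cong}
For $d=1$, the following hold in $\Gamma$.
\begin{enumerate}
\item $\xi^{\{Nl+j\}}=\xi^j\xi^{\{Nl\}}$ for $0\le j<N$, and
$(\xi+\eta)^{\{Nl\}}=\sum_{a+b=l}\xi^{\{Na\}}\eta^{\{Nb\}}$.
\item $\xi\cdot\xi^{\{k\}}$ is a scalar multiple of $\xi^{\{k+1\}}$, and is
zero if and only if $pN\mid k+1$.
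\item $\xi^{\{p^a\}}\xi^{\{k\}}=\xi^{\{p^a+k\}}$ if $a\ge m$ and $k<p^a$.
\item $\partial^{\ang{p^2N}}$ is a derivation.
\end{enumerate}
\end{lem}
\begin{proof}
For $q=1$ we have $\xi^{\{k\}}=\xi^k/\lfloor k/N\rfloor!$ over $\Z_p$. This
gives 2 and 3. It also gives 1, because
$(\xi+\eta)^N\equiv\xi^N+\eta^N$ modulo $p$ and $p^i/i!\in p\Z_p$ for $i\ge1$.
Finally, it shows that $\xi^{\{a\}}\xi^{\{b\}}=0$ in $\Gamma$ if $a,b>0$ and
$a+b=p^2N$, which implies 4.
\end{proof}

By 1, the graded dual $S=\bigoplus_k\F_p\partial^{\ang k}$ of $\Gamma$ is the
commutative algebra
\begin{equation}\label{dual}
S=S_0\otimes S_1,\qquad S_0=\F_p[y_1,\dots,y_d],\quad y_i=\partial_i^{\ang N}.
\end{equation}
Here $S_1$ is the local Artinian algebra spanned by the $\partial^{\ang j}$
with all $j_i<N$, and $\partial^{\ang{Nl+j}}=y^l\partial^{\ang j}$.

\section{The reduced $q$-de Rham complex}\label{s2}

In this section, we correct the differentials of the higher $q$-de Rham
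complex, which is the Koszul complex of the $\partial_i^{\ang N}$, by terms of
lower order.

\begin{defi}
The \emph{reduced $q$-de Rham complex} $\DR(M)$ of a stratified module $M$ is
the Koszul complex, in degrees $0,\dots,d$, of the operators
\[
\nabla_i=\partial_i^{\ang N}-\sum_{k=1}^{N-1}(-x_i)^k\partial_i^{\ang k}.
\]
\end{defi}

By \eqref{basis} and \eqref{comult}, $\partial_i^{\ang k}$ commutes with $x_j$
and $\partial_j^{\ang l}$ for $j\ne i$. So the $\nabla_i$ commute. For $m=0$
we recover the $q$-de Rham complex.

\begin{thm}\label{formalA}
{\rm(cf. \cite[Lemma 3.11]{Li26})} $\DR$ satisfies the formal Poincar\'e
lemma.
\end{thm}
\begin{proof}
By Lemma \ref{compare}.2, we may work modulo $\fm$. First let $d=1$, and put
$z=\theta(x)$. The elements $z^j\xi^{\{Nl\}}$ with $0\le j<N$ and $l\ge0$ form
a basis of $P/\fm$. By Lemma \ref{cong}.1, $\partial^{\ang N}$ lowers $l$ by
one, and for $k<N$ the operator $\partial^{\ang k}$ replaces $z^j$ by
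$\binom jkz^{j-k}$. Since $x$ acts as $z$, we get
\[
\nabla(z^j\xi^{\{Nl\}})=z^j\xi^{\{N(l-1)\}}+c_jz^j\xi^{\{Nl\}},\qquad
c_j=-\sum_{k=1}^j(-1)^k\binom jk,
\]
where the first term is absent for $l=0$. We have $c_0=0$ and $c_j=1$ for
$j>0$. So $\nabla$ is bijective on the part with $j>0$. On the part with $j=0$
it is surjective, with kernel spanned by $1$. For general $d$, the complex
$\DR(P)/\fm$ is obtained by extension of scalars from the tensor product over
$\F_p$ of $d$ such complexes, and the K\"unneth formula applies.
\end{proof}

Together with Lemmas \ref{cech} and \ref{compare}, this gives the first
result.

\begin{cor}\label{mainA}
For every complete crystal $E$, there is a natural quasi-isomorphism
\[
R\Gamma(E)\simeq\DR(E_A)=
\bigl[E_A\to E_A^{\oplus d}\to E_A^{\oplus\binom d2}\to\dots\to E_A\bigr].
\]
\end{cor}

We will also need the following form of the Cartier isomorphism.

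\begin{cor}\label{cartier}
Let $R/\fm\to\kappa$ be a homomorphism to a field. Put $B=A\otimes_R\kappa$,
and let $B'\subset B$ be the $\kappa$-algebra generated by the $pN$-th powers.
Then $\cN\otimes_R\kappa$ is a complex of $B'$-modules with $H^0=B'$, and
$H^i$ is free of rank $\binom di$.
\end{cor}
\begin{proof}
Since $\theta(a)\equiv a$ modulo $(\xi_1,\dots,\xi_d)$ and $\xi_i^{pN}=0$
modulo $\fm$, the map $\theta$ is $B'$-linear. So it suffices to compute
$\DR(B)$. By \'etaleness, $B=B'\otimes_{\F_p[x^{pN}]}\F_p[x]$, and we are
reduced to $B=\F_p[x]$ and $d=1$. Then
$\nabla(x^{Nl+j})=lx^{N(l-1)+j}+c_jx^{Nl+j}$. The kernel and the cokernel are
free over $B'$ on $1$ and $x^{N(p-1)}$ respectively.
\end{proof}

\section{The filtration by order}\label{s3}

In this section, we reduce the construction of finite quotients to a problem
in characteristic $p$. From here through Proposition \ref{small}, we assume
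$m,d\ge1$ and work in the universal case. We put
\[
B=\F_p[x_1,\dots,x_d],\quad B'=\F_p[x_1^{pN},\dots,x_d^{pN}],\quad
\ol P(r)=P(r)/\fm,\quad C=\cN/\fm.
\]

\begin{lem}\label{trivial}
Let $\Omega$ be a finite quotient such that $C\to\Omega/\fm$ is a
quasi-isomorphism. Then $-\otimes\Omega$ satisfies the formal Poincar\'e
lemma.
\end{lem}
\begin{proof}
The elements $x^a\xi^{\{pNk\}}$ with $0\le a_i<pN$ form a basis of $\ol P$
over $\theta(B)$. Filter $\ol P$ increasingly by $|k|$. By Lemma \ref{cong}.1,
this is a filtration by stratified submodules, and the graded pieces are
direct sums of copies of $B$. The functors $-\otimes_BC$ and
$-\otimes_B\Omega/\fm$ are exact and commute with colimits. Hence
$\ol P\otimes'C\to\ol P\otimes'\Omega/\fm$ is a quasi-isomorphism, and Lemma
\ref{compare}.2 applies.
\end{proof}

For $\bh\in(\N^d)^r$, the substitution $u_l=q^{h^l}u_{l-1}$ defines an
$A$-algebra map $P(r)\to A$, which we call \emph{evaluation at $\bh$}. Indeed,
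for $d=r=1$, formula \eqref{basis} shows that the value of $\xi^{\{k\}}$ at
$h$ is
\begin{equation}\label{value}
x^kq^{k(k-1)/2}(q-1)^k\binom hk_q
\frac{(k)_q!}{(\lfloor k/N\rfloor)_{q^N}!}\in\Z[q,x].
\end{equation}
Thus $\xi^{\{\bk\}}$ is non-zero at $\bh$ if and only if $\bk\le\bh$. Call $Y$
a \emph{lower set} if $\bk\le\bh\in Y$ implies $\bk\in Y$. Since $A$ is a
domain, the functions vanishing on a lower set $Y$ form the closed span of the
$\xi^{\{\bk\}}$ with $\bk\notin Y$.

We call $|\bk|$ the \emph{order} of $\xi^{\{\bk\}}$, and denote by $F^n$ the
closed span of the basis elements of order at least $n$. It consists of the
functions vanishing at all $\bh$ with $|\bh|<n$. So $F^n\cN$ is a DG-ideal
stable under $P$.

The variables $(u_0,\dots,u_{r-1})$ and $(u_0,u_r)$ give an isomorphism
$P(r-1)\ho_AP\simeq P(r)$, since modulo $\fm$ this is an invertible linear
change of variables in $\Gamma^{\otimes r}$. So we can define $P$-linear maps
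$\lambda_\bj:P(r)\to P$, for $\bj\in(\N^d)^{r-1}$, by
\begin{equation}\label{lambda}
\phi=\sum_\bj\xi^{\{\bj\}}(u_0,\dots,u_{r-1})\,\lambda_\bj(\phi)(u_0,u_r).
\end{equation}

\begin{defi}
Let $r\in\{2,3\}$, let $v\in\N^d$, and let $Y\subset(\N^d)^{r-1}$ be a lower
set. Regard the elements of $\ol P\otimes'C^{r-2}$ as functions of
$(u_0,u_2,\dots,u_r)$. The \emph{block} $W(v,Y)$ is the quotient of this
$P$-module by the span of the $\xi^{\{\bk\}}$ with $\bk\notin Y$. We filter it
by giving $\xi^{\{\bk\}}$ the order $|v|+|\bk|$.

A map $C^r\to W(v,Y)$ is \emph{admissible} if it is a finite $P$-linear
combination of the maps $\lambda_j\otimes1$ on $C^2\otimes'C^{r-2}$ with
$j\le v$, and of the maps
\[
\pi_{k,\bj}:\phi\mapsto(u_2-u_0)^{\{k\}}\,\zeta\,\lambda_\bj(\phi)(u_0,u_r)
\qquad\text{with }k\ge\Sigma\bj.
\]
Here $\zeta=1$ if $r=2$, and $\zeta$ is the first coordinate $(u_3-u_2)_1$ if
$r=3$. We also define $\rho_\bj:C^r\to B$ by
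$\rho_\bj(\phi)=\lambda_\bj(\phi)(u_0,u_0)$.
\end{defi}

\begin{lem}\label{lift}
Consider an admissible map $C^r\to W(v,Y)$, or a finite $B$-linear combination
of the $\rho_\bj$. For all large $n$, the induced map $C^r\to W(v,Y)/F^n$, or
$C^r\to B$, is the reduction modulo $\fm$ of a $P$-linear map from $\cN^r/F^n$
to a $P$-module that is finite free over $A$.
\end{lem}
\begin{proof}
Let $\phi\in F^n\cN^r$, $h\ge\Sigma\bj$ and $|h|<n$. Evaluate \eqref{lambda}
at the points $(\mathbf i,h-\Sigma\mathbf i)$ with $\mathbf i\le\bj$. By
induction on $\mathbf i$, we find that $\lambda_\bj(\phi)$ vanishes at $h$. So
we can lift a combination of the $\rho_\bj$ by evaluating the $\lambda_\bj$ at
one point $h$ that dominates all the $\Sigma\bj$ involved. Note that
evaluation at $h$ is congruent to evaluation at $0$ by \eqref{value}.

For a block, let $\wt W$ be the quotient of $P\ho'\cN^{r-2}$ by the functions
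vanishing on the set obtained from $\{\bh\in Y:|v|+|\bh|<n\}$ by adding $v$ to
$h^1$. The substitution $u_l\mapsto q^vu_l$ ($l\ge2$) is an endomorphism of
$P\ho'\cN^{r-2}$. On $P$ it is $\delta$ followed by evaluation of the second
factor at $v$, and on $P(2)\simeq P\ho_AP$ it acts on both factors. It is the
identity modulo $\fm$, hence an automorphism. It removes the translation by
$v$, so $\wt W$ is finite free and lifts $W(v,Y)/F^n$.

The argument of the first paragraph shows that $\lambda_j\otimes1$ maps
$F^n\cN^r$ to zero in $\wt W$ if $j\le v$. The same holds for the lift
$\xi^{\{k\}}(u_0,u_2)\zeta\lambda_\bj$ of $\pi_{k,\bj}$. Indeed, at each point
$\bh$ of the set above, either the first factor vanishes, or
$\Sigma\bh\ge k\ge\Sigma\bj$ and the last factor vanishes.
\end{proof}

From now on, a hat on a module in characteristic $p$ denotes completion for
the filtration $F$. Fix $r\ge d$. Let $\wh Z\subset\wh C^r$ and
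$Z_n\subset C^r/F^n$ be the modules of cocycles.

\begin{lem}\label{trunc}
For all large $n$, the complexes $\gr^nC$, $F^nC$ and $F^n\wh C$ are exact in
degrees at most $r+d+2$, and $Z_n=\wh Z/F^n$. Moreover, $Z_n$ is a direct
summand of the $B'$-module $C^r/F^n$, of rank divisible by $(pN)^d$.
\end{lem}
\begin{proof}
The complex $\gr C$ is the tensor product of $B$ with the cobar complex of
$\Gamma$. Its cohomology is $B\otimes\operatorname{Ext}_S(\F_p,\F_p)$. As $S$
is Noetherian by \eqref{dual}, each Ext group is finite-dimensional. This
proves the exactness for $\gr^nC$, and hence for $F^n\wh C$. It follows for
$F^nC$ as well, because $C$ is graded by the total degree in $x$ and $\xi$,
and $F$ is finite in each total degree. In particular $Z_n=\wh Z/F^n$.

Now $H^i(C/F^n)=H^i(C)$ for $i\le r+d+1$, and this vanishes for $i>d$ by
Corollary \ref{cartier}. So $(C^r/F^n)/Z_n$ is a $d$-th syzygy over $B'$, and
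is therefore projective. Finally, the Euler characteristic of
$\tau_{\le r}(C/F^n)$ is $\sum_i(-1)^i\binom di=0$. All its terms except $Z_n$
are free over $B$, which has rank $(pN)^d$ over $B'$.
\end{proof}

\section{Cocycles of large order}\label{s4}

In this section, for $r=2,3$, we map the cocycles onto a finite sum of blocks,
bijectively in large order. Put $e=(p+1)N$ and
$Y_i=\{k\in\N^d:k_l<e\text{ for }l<i\}$. Define
\[
\mu^{(2)}=\bigl(\lambda_{e\one_i}+x_i\lambda_{(e-1)\one_i}\bigr)_i:
C^2\to W^{(2)}=\bigoplus_{i=1}^dW(e\one_i,Y_i).
\]
We write functions of $(u_0,u_1,u_2)$ in terms of $\eta=u_1-u_0$ and
$\xi=u_2-u_0$.

\begin{prop}\label{two}
The map $\mu^{(2)}\dd:\wh C^1\to\wh W^{(2)}$ is surjective, and it is
bijective on $\gr^n$ for $n>de$.
\end{prop}
\begin{proof}
We have $\dd\xi^{\{k\}}=(\xi-\eta)^{\{k\}}-\xi^{\{k\}}+\eta^{\{k\}}$. Let
$|k|>e$. By Lemma \ref{cong}.1, the graded map sends $\xi^{\{k\}}$ to
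$\pm\xi^{\{k-e\one_i\}}$ in the $i$-th block, where $i$ is the first index
with $k_i\ge e$. It sends it to zero if there is no such index. So the map is
surjective on $\gr^n$ for $n>e$, and bijective for $n>de$.

It remains to prove surjectivity onto $W^{(2)}/F^{e+1}=B^d$. For $f\in C^1$,
write $f(u_0,u_1)+f(u_1,u_0)=\sum_kg_k(u_0)\eta^{\{k\}}$. The image of $f$ in
$B^d$ is $(g_{e\one_i}+x_ig_{(e-1)\one_i})_i$. For $f=a\xi_i^{\{k\}}$ with
$a\in B$ and $k>0$, only the $i$-th component can be non-zero.

If $p$ is odd, then $e$ is even, and $k=e$ gives $2a$. If $p=2$, then $e=3N$
with $N\ge2$. Taking $k=e-1$ gives $\partial_i^{\ang1}a$, so we obtain every
polynomial $b$ that is even in $x_i$. Taking $k=e-2$ gives
$\partial_i^{\ang2}a+x_i\partial_i^{\ang1}a$, which for $a=x_ib$ equals
$x_i(1+\partial_i^{\ang2})b$. As $\partial_i^{\ang2}$ is locally nilpotent, we
also obtain every polynomial that is odd in $x_i$.
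\end{proof}

\begin{prop}\label{three}
There are $v^1,\dots,v^c\in\N^d$ and lower sets $Y'_1,\dots,Y'_c\subset\N^d$
such that the map
$\mu^{(3)}=(\mu^{(2)}\otimes1,(\lambda_{v^l}\otimes1)_l)$ from $C^3$ to
\[
W^{(3)}=\bigoplus_{i=1}^dW(e\one_i,Y_i\times\N^d)\oplus
\bigoplus_{l=1}^cW(v^l,\{0\}\times Y'_l)
\]
induces a surjection $\dd(\gr^nC^2)\to\gr^nW^{(3)}$ for all $n$, and a
bijection for large $n$.
\end{prop}
\begin{proof}
The graded maps are defined over $\F_p$, and we pass to their duals. Let
$\Gamma_+$ and $S_+$ be the augmentation ideals. Let
$\sigma_{j,k}\in S_+\otimes S_+$ be the functional on
$\Gamma_+\otimes\Gamma_+$ that takes the coefficient of
$\eta^{\{j\}}\xi^{\{k\}}$. It has multidegree $j+k$. Regard $S_+\otimes S$ as
an $S$-module through the second factor, and put
\[
L=\ker(S_+\otimes S\to S),\qquad L_0=\ker(S_+\otimes S_0\to S_0).
\]
The maps are multiplication, and $S_0$ is viewed as a quotient of $S$. Let
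$\beta_{j,k}\in L$ be the image of $\sigma_{j,k}$ under
$a\otimes b\mapsto a\otimes b-ab\otimes1$. We use the same symbol for its
image in $L_0$. Put
$\mathcal B=\{\beta_{e\one_i,k}:1\le i\le d,\ k\in Y_i\}$.

\emph{Step 1: $\mathcal B$ is $S_0$-linearly independent in $L_0$, and
$L_0/\mathcal BS_0$ is finitely generated.}
For $k\ne0$, the element $\beta_{e\one_i,k}$ is
$\pm\partial^{\ang{k+e\one_i}}\otimes1$ plus terms whose first factor has
smaller order. These leading terms are distinct and have order greater than
$e$. They include all but finitely many of the $\partial^{\ang l}\otimes1$.
The first factors in $\beta_{e\one_i,0}$ are among the $\partial_i^{\ang l}$
with $0<l\le e$. This element is non-zero, since
$\partial_i^{\ang{pN}}\otimes y_i$ has coefficient $\pm(p+1)$ in it. Both
assertions follow.

\emph{Step 2: $\mathcal B$ and the $\beta_{j,0}$ generate a submodule of
finite codimension in $L_0$.}
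By Step 1, it suffices to show that they span the fibre of $L_0$ at each point
$t\in\ol\F_p^{\,d}\setminus\{0\}$. Put $\gamma=\sum_lt^l\xi^{\{Nl\}}$, so that
$\gamma(\xi+\eta)=\gamma(\xi)\gamma(\eta)$. The map $S_+\otimes S_0\to S_0$ is
surjective near $t$. So a linear form on the fibre is a formal series
$f=\sum_{k\ne0}f_k\xi^{\{k\}}$, taken modulo $\gamma-1$. Its value on
$\beta_{j,k}$ is the coefficient of $\eta^{\{j\}}\xi^{\{k\}}$ in
\[
f(\xi-\eta)-f(\xi)+f(\eta)\gamma(\xi-\eta).
\]
Suppose that $f$ kills all the $\beta_{j,0}$. Putting $\xi=0$, we get
\begin{equation}\label{sym}
f(\xi)=-f(-\xi)\gamma(\xi),
\end{equation}
and the series above becomes $f(\xi-\eta)-f(\xi)-f(-\eta)\gamma(\xi)$. Suppose
that $f$ also kills $\mathcal B$. Then
\begin{equation}\label{rec}
f_{k+e\one_i}=f_{e\one_i}\gamma_k\qquad(k\in Y_i),
\end{equation}
where $\gamma_k$ is the coefficient of $\xi^{\{k\}}$ in $\gamma$.

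Let $i_0$ be the first index with $t_{i_0}\ne0$. After subtracting a multiple
of $\gamma-1$, we may assume that $f_{e\one_{i_0}}=0$. Put
$f''=\sum_{i<i_0}f_{e\one_i}\xi_i^{\{e\}}$ and $f'=f-f''\gamma$. The series
$\gamma$ does not involve $\xi_i$ for $i<i_0$. So \eqref{rec} shows that $f'$
has degree less than $e$ in each $\xi_i$ with $i\le i_0$. By \eqref{sym}, the
series $g=f'(\xi)+f''(-\xi)$ satisfies $g(\xi)=-g(-\xi)\gamma$. The derivation
$\partial_{i_0}^{\ang{p^2N}}$ kills $g(\pm\xi)$, and multiplies the unit
$\gamma$ by $t_{i_0}^{p^2}\ne0$. Hence $g=0$. As $f'$ and $f''$ have no
monomial in common, $f=0$.

\emph{Step 3.}
Choose $\beta_{v^1,0},\dots,\beta_{v^c,0}$ generating a submodule of finite
codimension in $L_0/\mathcal BS_0$. Everything is $\N^d$-graded, so the
annihilator of $\beta_{v^l,0}$ modulo $\mathcal B$ and the preceding elements
is a monomial ideal of $S_0$. Let $Y'_l$ be the set of $Nk+j$ with $y^k$
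outside this ideal and $0\le j_i<N$. Consider the family
\begin{equation}\label{family}
\beta\,\partial^{\ang k}\quad(\beta\in\mathcal B,\ k\in\N^d),\qquad
\beta_{v^l,0}\,\partial^{\ang k}\quad(k\in Y'_l).
\end{equation}
Let $G$ be the free $S_1$-module on its members with $k\in N\N^d$. Modulo the
maximal ideal of $S_1$, the complex $0\to G\to S_+\otimes S\to S$ is exact at
$G$ and has finite-dimensional homology at the next term. Its terms are free
over the local Artinian ring $S_1$, so the same holds before reduction. Thus
\eqref{family} is linearly independent, and it spans $L$ in large order.

The transpose of $\dd:\Gamma_+^{\otimes2}\to\Gamma_+^{\otimes3}$ sends
$\sigma_{j,k}\otimes\partial^{\ang l}$ to $\beta_{j,k}\partial^{\ang l}$, and
its image lies in $L\cap(S_+\otimes S_+)$. So the coordinates of
$\gr(\mu^{(3)}\dd)$ are exactly the members of \eqref{family} with $k\ne0$.
Their independence gives the surjectivity. In large order, the members with
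$k=0$ belong to $\mathcal B$ and have independent components in
$S_+\otimes1$. The other members therefore span $L\cap(S_+\otimes S_+)$ in
large order, which gives the injectivity.
\end{proof}

\section{The bounded $q$-jet complex}\label{s5}

In this section, we construct a finite quotient of optimal length that
satisfies the Poincar\'e lemma. We begin with the cases
$(d,r)=(1,2),(2,2),(3,3)$, and put $W=W^{(r)}$. Fix $s$ such that the
assertions for large $n$ in Lemma \ref{trunc} and Propositions \ref{two} and
\ref{three} hold for $n\ge s$.

A \emph{perturbation} is a map $\mu:C^r\to W$ obtained from $\mu^{(r)}$ by
adding to its first component finitely many maps $a(u_r)\pi_{k,\bj}$, with
$a\in B$, $k\ge\Sigma\bj$ and $|k|\ge s$. The added maps strictly raise the
order and take values in $F^sW$. Hence, by Section \ref{s4},
$\mu:\wh Z\to\wh W$ is surjective, and $\mu:F^n\wh Z\to F^n\wh W$ is bijective
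for $n\ge s$. So the kernel of $\mu$ on $\wh Z$, and on each $Z_n$ with
$n\ge s$, projects isomorphically onto
\[
H=\ker(\mu^{(r)}:Z_s\to W/F^s),
\]
which does not depend on $\mu$. Let $\Theta_\mu:H\to\wh Z$ be the inverse of
this projection.

By Lemma \ref{trunc}, $H$ is a direct summand of the $B'$-module $C^r/F^s$, of
rank $b(pN)^d$ for some $b\in\N$. It is free by the Quillen--Suslin theorem
\cite{Qui76}, so $H\simeq B^b$ as a $B'$-module. Put
$H^\vee=\operatorname{Hom}_{B'}(H,B)$. The next proposition is the key step.
It shows that such an isomorphism can be realized by a $P$-linear map on
$C^r$.

\begin{prop}\label{key}
There is a perturbation $\mu$ such that the maps $\rho_\bj\Theta_\mu$ generate
the $B$-module $H^\vee$.
\end{prop}
\begin{proof}
Let $U_\mu\subset H^\vee$ be the submodule they generate. Since $H^\vee$ is
Noetherian, we can choose $\mu$ such that $U=U_\mu$ is maximal. Put
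$\Theta=\Theta_\mu$, and suppose that $U\ne H^\vee$.

A formal function $\phi$ of $(u_0,\dots,u_l)$ has a unique expansion
$\sum_\bk\xi^{\{\bk\}}\phi_\bk(u_l)$. We call the $\phi_\bk\in B$ its
\emph{right coefficients}. If $\phi$ depends $B'$-linearly on an element of
$H$, they belong to $H^\vee$, and we denote by $[\phi]$ the resulting series
with coefficients in $H^\vee/U$. A filtered map that is \emph{right linear},
that is, $B$-linear through the last variable, acts on such series. Let $\dd'$
be $\dd$ without the term that omits the last variable. It is right linear.

\emph{Step 1: there is $\bj$ with $[\lambda_\bj\Theta]\ne0$.}
A cocycle satisfies $\phi(u_0,\dots,u_r)=\pm\dd'\phi(u_0,\dots,u_{r+1})$. By
Taylor's formula, the right coefficients of the left hand side, as a function
of $r+2$ variables, are the $\pm\partial^{\ang l}\phi_\bk$. Those of the right
hand side are linear combinations of the $\phi_\bk$. So the $B$-span of the
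right coefficients of $\Theta$ is stable under the $\partial^{\ang l}$, hence
under $\operatorname{End}_{B'}(B)$. As $H$ is a direct summand of $C^r/F^s$,
this span is $H^\vee$. Therefore $[\Theta]\ne0$, and the assertion follows
from \eqref{lambda}.

Fix such a $\bj$. Let $g\in\Gamma\otimes H^\vee/U$ be the non-zero homogeneous
part of $[\lambda_\bj\Theta]$ of lowest order, and let $t$ be its order.

\emph{Step 2: two further perturbations.}
Put $X=\wh C^1$ if $r=2$, and $X=\ker(\mu^{(2)}:\wh C^2\to\wh W^{(2)})$ if
$r=3$. This is a right submodule of $\wh C^{r-1}$. For $n\ge s$, the map
$\dd:F^nX\to F^n\wh Z$ is bijective. This follows from Lemma \ref{trunc} and,
for $r=3$, from the decomposition $F^n\wh C^2=F^nX\oplus\dd F^n\wh C^1$ given
by Proposition \ref{two}.

Take $k\ge\Sigma\bj$ with $\ell=|k|$ sufficiently large, and put
$\pi=\pi_{k,\bj}$. The filtered isomorphism
$\alpha=\mu\dd:F^\ell X\to F^\ell\wh W$ is right linear. To see this, extend
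$\mu$ and the blocks to non-normalized functions by the same formulas. For
$\chi\in F^\ell X$, the function $\chi(u_0,\dots,u_{r-1})$ is killed by $\mu$.
For the component $\mu^{(2)}\otimes1$ when $r=3$, this is the definition of
$X$. Every other term of $\mu$ involves only coefficients of $\chi$ of bounded
order. Thus $\alpha=\mu\dd'$.

Put $\chi=-\alpha^{-1}\pi\Theta$. For $a\in\{1,x_1\}$, consider the
perturbation $\mu_a=\mu+a(u_r)\pi$. We have
$\Theta_{\mu_a}=\Theta+\dd\chi_a$ with $\chi_a:H\to F^\ell X$, and
\[
\alpha\chi_a=-a(u_r)\pi\Theta-a(u_r)\pi\dd\chi_a.
\]
The last term lies in $F^{2\ell-|\bj|}$. Hence
\begin{equation}\label{approx}
\chi_a\equiv a(u_{r-1})\chi\pmod{F^{2\ell-|\bj|}}.
\end{equation}
Finitely many maps $\rho_{\mathbf i}\Theta$ generate $U$, and for large $\ell$
these $\rho_{\mathbf i}$ kill $F^\ell$. So $U_{\mu_a}\supset U$, and
$U_{\mu_a}=U$ by maximality. Consequently the restriction of $\dd\chi_a$ to
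$u_r=u_0$ has all its coefficients, taken as functions of $u_0$, in $U$.

Put $\Psi=(\dd'\chi)(u_0,\dots,u_{r-1},u_0)$. By \eqref{approx}, this
restriction is congruent to $a(u_0)\Psi+(-1)^ra(u_{r-1})\chi$. We eliminate
the second term between the cases $a=1$ and $a=x_1$. It follows that the
coefficients of $(u_{r-1}-u_0)_1\Psi$ of order less than $2\ell-|\bj|$ lie in
$U$.

Put $w=\ell+e+r-2+t$. The series $[\pi\Theta]$ has order at least $w$ in $W$.
Since $\alpha^{-1}$ is filtered and right linear, so does $[\chi]$. Let
$\chi_w$ be its part of order $w$, and let $\Psi_w$ be the restriction of
$\dd'\chi_w$ to $u_r=u_0$. As $w+1<2\ell-|\bj|$, we have shown that
\begin{equation}\label{one}
(u_{r-1}-u_0)_1\Psi_w=0.
\end{equation}
Recall that $Y_1=\N^d$. The part of order $w$ of the first component of
$\alpha\chi=-\pi\Theta$ therefore gives
\begin{equation}\label{other}
(\lambda_{e\one_1}\otimes1)\dd'\chi_w=-(u_2-u_0)^{\{k\}}\,\zeta\,g(u_r-u_0).
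\end{equation}

\emph{Step 3: these two equations are incompatible.}
Let $k^0$ be the multi-index whose entries are all equal to one large power of
$p$. By Lemma \ref{cong}.3, multiplication by $\xi^{\{k^0\}}$ merely shifts
the exponents of $g$ and of $\xi_1g$ by $k^0$. By \eqref{one} and Lemma
\ref{cong}.2, $\Psi_w$ involves $(u_{r-1}-u_0)^{\{l\}}$ only for
$l_1\equiv-1$. Here and below, congruences are modulo $pN$.

Let $r=2$. Then $\Psi_w=\chi_w(-\xi)$, and \eqref{other} reads
$\partial_1^{\ang e}\chi_w=\pm\xi^{\{k\}}g$. So all exponents $l$ in
$\xi^{\{k\}}g$ satisfy $l_1\equiv-1-e$. Taking $k=k^0$, we see that the same
holds for $g$. Since $e\not\equiv0$, it follows that $\xi_1g\ne0$, and its
exponents satisfy $l_1\equiv-e$. Taking $k=k^0+\one_1$ now gives a
contradiction.

Let $r=3$ and $k=k^0$. Expanding the definition of $\Psi_w$, we find
\[
\dd'\chi_w(u_0,u_1,u_2,u_3)
=\Psi_w(u_3,u_1,u_2)-\Psi_w(u_3,u_0,u_2)+\Psi_w(u_3,u_0,u_1).
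\]
In the variables $u_i-u_3$, the right hand side involves $(u_2-u_3)^{\{l\}}$
only for $l=0$ or $l_1\equiv-1$. The map $\lambda_{e\one_1}\otimes1$ preserves
this property. As $pN>2$, the coefficient of $(u_2-u_3)_1$ on the left of
\eqref{other} is zero. On the right it is
$(u_3-u_0)^{\{k^0\}}g(u_3-u_0)\ne0$. This is again a contradiction.
\end{proof}

\begin{prop}\label{small}
For $(d,r)=(1,2),(2,2),(3,3)$, there is a finite quotient $\Omega$ of length
at most $r$, with kernel stable under $P$, such that $C\to\Omega/\fm$ is a
quasi-isomorphism.
\end{prop}
\begin{proof}
Take $\mu$ as in Proposition \ref{key}. Any $B'$-linear isomorphism
$H\simeq B^b$ has the form $\rho\Theta_\mu$, where the components of
$\rho:C^r\to B^b$ are $B$-linear combinations of the $\rho_\bj$. For large
$n$, the map
\[
(\mu,\rho):C^r/F^n\to W/F^n\oplus B^b
\]
is then bijective on $Z_n$. By Lemma \ref{lift}, it lifts to a $P$-linear map
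$\cN^r/F^n\to V$ with $V$ finite free over $A$. The lift is surjective by
Nakayama's lemma. Put
\[
\Omega^i=\cN^i/F^n\quad(i<r),\qquad\Omega^r=V,\qquad\Omega^i=0\quad(i>r).
\]
The kernel of $\cN\to\Omega$ is stable under $P$, and in particular it is an
$A$-bimodule. It is a DG-ideal because $F^n\cN$ is one. By construction,
$\tau_{\le r}(C/F^n)\to\Omega/\fm$ is an isomorphism. So $C\to\Omega/\fm$ is a
quasi-isomorphism by Lemma \ref{trunc} and Corollary \ref{cartier}.
\end{proof}

We now return to a general $R\to A$, and prove the formal Poincar\'e lemma.

\begin{thm}\label{formalB}
{\rm(cf. \cite[Theorem 4.10]{Li26})} Let $m,d\ge1$. There is a finite quotient
$\Omega$ of $\cN$ of length at most $\max(d,2)$, with kernel stable under $P$,
such that $-\otimes\Omega$ satisfies the formal Poincar\'e lemma.
\end{thm}
\begin{proof}
We first treat the universal case. If we divide the variables into two groups,
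then $P(\bullet)=P'(\bullet)\ho_\Lambda P''(\bullet)$. The Eilenberg--Zilber
shuffle map $\cN\to\cN'\ho_\Lambda\cN''$ is a surjective homotopy equivalence
and a morphism of DGAs (see \cite[\S17]{EM66} for the dual statement). It is
$P$-linear, since it is built from codegeneracies, which preserve the first
and the last vertex. Suppose that $\Omega'$ and $\Omega''$ are finite
quotients of $\cN'$ and $\cN''$, with kernels stable under $P'$ and $P''$,
whose projections are quasi-isomorphisms modulo $\fm$. By the K\"unneth
formula, the quotient $\Omega'\ho_\Lambda\Omega''$ of $\cN$ has the same
properties, and the lengths add. Every $d\ge2$ is a sum of $2$'s and $3$'s. So
Proposition \ref{small} and Lemma \ref{trivial} give the required quotient
$\Omega_0=\cN_0/K_0$ over $A_0$.

In general, put $\Omega=A\otimes_{A_0}\Omega_0$. The kernel of $\cN\to\Omega$
is $K=A\ho_{A_0}K_0$. It is stable under $P=A\ho_{A_0}P_0$, and in particular
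under right multiplication by $A$. Since $\cN=A\ho_{A_0}\cN_0$, it is a
two-sided ideal, and the Leibniz rule shows that it is stable under $\dd$.
Finally, $P\otimes'\Omega=A\ho_{A_0}(P_0\otimes'\Omega_0)$ as complexes, so
the formal Poincar\'e lemma follows from the universal case.
\end{proof}

We call such an $\Omega$ a \emph{bounded $q$-jet complex}. Lemmas \ref{cech}
and \ref{compare} give the second result.

\begin{cor}\label{mainB}
Let $\Omega$ be a bounded $q$-jet complex. For every stratified module $M$,
the projection $M\ho\cN\to M\otimes_A\Omega$ is a quasi-isomorphism. In
particular, for every complete crystal $E$, we have
\[
R\Gamma\bigl((\ol A/R)_{m\text{-}q^{p^m}\text{-}\mathrm{crys}},E\bigr)
\simeq E_A\otimes_A\Omega .
\]
\end{cor}

\begin{rem}
The cup product of \v Cech--Alexander cochains with coefficients in two
stratified modules is
\[
(s\otimes\omega)\cdot(s'\otimes\omega')
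=\sum_ks\otimes\partial^{\ang k}(s')\otimes
\bigl((\xi^{\{k\}}\omega)\otimes'\omega'\bigr).
\]
Since the kernel of $\cN\to\Omega$ is stable under $P$, this product descends
to $\Omega$. So the projections in Corollary \ref{mainB} are multiplicative.
\end{rem}

Finally, we show that the length cannot be improved.

\begin{prop}\label{sharp}
Assume that $A\ne0$ and $m,d\ge1$. Let $\Omega$ be a finite quotient such that
$E_A\ho\cN\to E_A\otimes\Omega$ is a quasi-isomorphism for all complete
crystals $E$. Then $\Omega$ has length at least $\max(d,2)$.
\end{prop}
\begin{proof}
Choose $\kappa$ as in Corollary \ref{cartier} with $B=A\otimes_R\kappa\ne0$.
Then $H^d(\DR(A))\otimes_R\kappa=H^d(\DR(B))\ne0$, so $\Omega^d\ne0$.

Suppose that $d=1$ and that $\Omega$ has length one. The stratified module $P$
is completely flat, so it comes from a complete crystal. Hence
$0\to A\to P\to P\otimes'\Omega^1\to0$ is exact. It splits, because its last
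term is the completion of a free module. We may therefore apply Lemma
\ref{compare}.1 to $M=B$. By Corollary \ref{cartier}, the map
$\dd:B\to B\otimes_A\Omega^1$ has kernel $B'$, and its cokernel has rank one
over $B'$. It follows that $\Omega^1$ has rank one.

The endomorphism $\omega\mapsto\omega x-x\omega$ of
$B\otimes_A\Omega^1\simeq B$ is induced by multiplication by $\xi$. It is
$B$-linear and nilpotent, and $B$ is reduced, so it is zero. Thus $\dd(x^p)$,
which is the image of $\xi^{p-1}\cdot\xi$, vanishes. But $x^p\notin B'$ since
$m\ge1$. This is a contradiction.
\end{proof}

\end{document}
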